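\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\DM{\text{DM}}
\def\m{\text{m}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Complete and arrested inflaton decay in the irreversible thermodynamic description of reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the global dynamics of reheating in the thermodynamics of open systems, where a scalar field decays into radiation and pressureless dark matter through a friction proportional to its energy per particle. The corresponding equations have so far been solved numerically, or for special equations of state. We analyze them for general nonnegative potentials, without slow-roll approximation and without averaging over the oscillations. Every solution has one of two final states: either the field decays completely, or its particles are exhausted in a finite time while its potential energy is still positive. For a minimum of the form $V\propto|\phi|^p$ the outcome changes at $p=6$. If $1<p<6$, sufficiently weak decay is complete, and inflation has a graceful exit. If $p\geq6$, complete decay occurs only on a set of states of measure zero, for any decay widths. For strictly positive potentials it never occurs. For a field of mass $m$ released from rest we find the critical initial friction $2m/e$ in the limit of slow expansion. We also bound the maximum temperature from both sides in terms of the initial data. For weak decay the bounds are optimal, and fix this temperature to within $11\%$, independently of the potential.
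\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Guth,Linde} leaves the Universe cold and nearly empty. A viable model must therefore explain how the energy of the inflaton $\phi$ is converted into particles. The oldest description of this reheating period adds a friction term to the Klein--Gordon equation, and a source term to the balance equation of the matter \cite{Alb}. Nonperturbative particle production is reviewed in \cite{Rev}.

Much is known when the friction is prescribed. A field oscillating in a potential $|\phi|^p$ has the mean equation of state $\bar w=(p-2)/(p+2)$ \cite{Turner}. This averaged description was used to compute the maximum temperature for $p=2$ in \cite{GKR}, and for other powers in \cite{MS,GKMO}. The averaging was justified for a field with a noninteracting fluid in \cite{AHU}. The global dynamics for a friction given by a power of $\phi$ was analyzed in \cite{ABM}. For a field that does not decay, stable nonoscillatory scaling solutions on a dust background are known to appear when $p>6$ \cite{LS}.

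In the thermodynamics of open systems \cite{Prig,Calv} the friction is instead determined by the number density $n$ of the scalar particles, which is an independent variable. This formalism was applied to interacting dark energy in \cite{HL}, and to reheating by Su, Harko and Liang \cite{SHL}. The latter authors integrated their equations numerically for power law, exponential and Higgs type potentials. They concluded that the field energy becomes negligible and that inflation exits gracefully. Their reheating temperature is expressed through the state of the Universe at the time of maximum temperature, which has to be found numerically. The approach was extended to warm inflation in \cite{HS}, with exact and numerical solutions for particular models, and to curved geometries in \cite{MHM}, for a pressureless field. To our knowledge, it has not been determined for which potentials these equations lead to a complete decay. The results on prescribed friction do not settle the question, because here the friction can diverge in a finite time.

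Our aim is to answer this question for the system of \cite{SHL}. The main result, contained in Theorems~\ref{T4} and \ref{T5}, is that the order $p=6$ of the minimum separates two regimes. Below it, sufficiently weak decay is complete. At and above it, complete decay requires infinitely fine tuning. The proof for $p<6$ rests on an exact evolution law for a Lyapunov type function, which replaces the averaging. We also show that strictly positive potentials, including the exponential one, never allow a complete decay, and we obtain explicit bounds on the reheating temperature.

Section~\ref{S2} recalls the reheating equations. Section~\ref{S3} derives the results that hold for all potentials. The massive field is treated in Section~\ref{S4}, and the different classes of potentials in Section~\ref{S5}. Section~\ref{S6} discusses the results and their limits.

\section{Thermodynamics of a decaying scalar field}\label{S2}

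In this Section we summarize the model and fix our assumptions. We use the units $c=\hbar=k_B=m_{Pl}=1$, with $m_{Pl}$ the reduced Planck mass. The geometry is flat Friedmann--Robertson--Walker, with scale factor $a$ and Hubble function $H>0$.

\subsection{The balance equations}

At constant entropy per particle, the Gibbs relation of an open system reads $\dot\rho_\phi=(\rho_\phi+p_\phi)\dot n/n$ \cite{Prig,Calv}. For the scalar field $\rho_\phi=\dot\phi^2/2+V$ and $p_\phi=\dot\phi^2/2-V$. With all sources proportional to $\rho_\phi$, the reheating equations of \cite{SHL} are
\begin{align}
&\dot n+3Hn=-\gamma\rho_\phi, &&\ddot\phi+\Big(3H+\frac{\gamma\rho_\phi}{n}\Big)\dot\phi+V'(\phi)=0,\label{sys1}\\
&\dot\rho_\DM+3H\rho_\DM=\Gamma_\DM\rho_\phi, &&\dot\rho_\m+4H\rho_\m=\Gamma_\m\rho_\phi,\label{sys2}\\
&3H^2=\rho\equiv\rho_\phi+R, &&R\equiv\rho_\m+\rho_\DM.\label{sys3}
\end{align}
Here $\rho_\m$ and $\rho_\DM$ are the densities of radiation and dark matter. The coefficients $\gamma=\Gamma_\phi/m_\phi$, $\Gamma_\m$ and $\Gamma_\DM$ are positive constants. We set $a(0)=1$, denote initial values by the subscript $0$, and define
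\begin{gather}
\Gamma=\Gamma_\m+\Gamma_\DM,\qquad \Upsilon=\frac{\gamma\rho_\phi}{n},\qquad F=3H+\Upsilon,\qquad Q=\frac{\Upsilon}{3H},\nonumber\\
w=\frac{p_\phi}{\rho_\phi},\qquad \Omega_i=\frac{\rho_i}{\rho},\qquad N=\ln a,\qquad \mathcal N=na^3 .
\end{gather}
Eqs.~(\ref{sys1}) give
\be\label{id}
\dot n=-Fn,\qquad \dot\rho_\phi=-F(1+w)\rho_\phi,\qquad \dot\Upsilon=-Fw\Upsilon,\qquad \frac{d}{dt}\frac{\dot\phi}{n}=-\frac{V'}{n}.
\ee
Differentiating Eq.~(\ref{sys3}), we find the deceleration parameter $q=\epsilon-1$, where $\epsilon=-\dot H/H^2$:
\be\label{q}
q-\frac12=-\frac12\frac{d\ln(\rho a^3)}{dN}=\frac{\Omega_\m}{2}+\frac32w\Omega_\phi+\frac{\Omega_\phi}{2H}\left[\Upsilon(1+w)-\Gamma\right].
\ee
The last term is the contribution of the total creation pressure.

\subsection{Potentials and initial data}

We say that $\phi_v$ is a zero of order $p$ if $V=|\phi-\phi_v|^pU(\phi)$ near $\phi_v$, with $U$ smooth and positive. We assume that $V\geq0$ is smooth away from its zeros, and that each zero, if there is any, has some order $p>1$. The state space consists of the points $(\phi,\dot\phi,n,\rho_\m,\rho_\DM)$ with $n>0$, $\rho_\phi>0$ and $\rho_\m,\rho_\DM\geq0$.

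The equations are locally Lipschitz, except at a zero of order $p<2$. There $\dot\phi\neq0$, and one can use $\phi$ as the independent variable. Hence solutions are unique, and depend continuously on the data and on the coefficients.

Let $[0,t_*)$ be the maximal interval of existence. Since $|w|\leq1$, Eqs.~(\ref{id}) show that $\rho_\phi$ is nonincreasing and that
\be\label{low}
\rho_{\phi0}\,(n/n_0)^2\leq\rho_\phi\leq\rho_{\phi0}.
\ee
Moreover $R\leq R_0+\Gamma\rho_{\phi0}t$. Therefore $t_*$ can be finite only if $n\to0$.

\section{Reheating dynamics: results valid for all potentials}\label{S3}

We first derive the restrictions imposed by the finite supply of scalar particles. We then use them to classify the final states and to bound the temperature.

\subsection{The particle number budget}

Let $M(t)=\int_0^t\rho_\phi a^3dt$. The balance equations give
\be\label{bud}
\mathcal N=n_0-\gamma M,\qquad \rho_\DM a^3=\rho_{\DM0}+\Gamma_\DM M,\qquad Ra^3\leq R_0+\Gamma M,
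\ee
so that $M<M_{\max}\equiv n_0/\gamma$. If $t_*=\infty$, then $Ha^{3/2}$ has a positive lower bound for $t\geq1$, and $a^3$ grows at least as $t^2$.

\paragraph{The field excursion.} We have $\Omega_\phi dN=dM/(3Ha^3)$ and $3Ha^{3/2}\geq(3\Gamma_\DM M)^{1/2}$. Integration over the whole solution gives
\be\label{Lam}
\int\Omega_\phi\,e^{3N/2}dN\leq2\Lambda,\qquad \Lambda\equiv\left(\frac{n_0}{3\gamma\Gamma_\DM}\right)^{1/2}.
\ee
Now split the integral of $\sqrt{\Omega_\phi}$ at $e^{3N/2}=1+3\Lambda$. On the first part we use $\Omega_\phi\leq1$. By the Cauchy--Schwarz inequality and (\ref{Lam}), the second part is at most $[4\Lambda/(3+9\Lambda)]^{1/2}<2/3$. Thus
\be\label{Del}
\int\Omega_\phi dN\leq\int\sqrt{\Omega_\phi}\,dN\leq\Delta\equiv\frac23\left[1+\ln(1+3\Lambda)\right],\qquad \int|\dot\phi|\,dt\leq\sqrt6\,\Delta .
\ee

\paragraph{Dissipation during inflation.} Suppose that $\ddot a\geq0$ and $\Omega_\phi\geq1/2$ during the first $N$ e-folds. Then $aH\geq H_0$, and $M=\int3\Omega_\phi Ha^3dN\geq\frac34H_0(e^{2N}-1)$. Since $M_{\max}=\rho_{\phi0}/\Upsilon_0\leq H_0/Q_0$, we obtain
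\be\label{warm}
Q_0\leq\frac{4}{3\,(e^{2N}-1)}.
\ee
This bound does not use Eqs.~(\ref{sys2}).

\subsection{The final states}

\begin{theorem}\label{T1}
As $t\to t_*$ we have $\dot\phi\to0$ and $\phi\to\phi_*$, where $|\phi_*-\phi_0|\leq\sqrt6\,\Delta$. There are two possibilities.

(i) Arrested decay, $V(\phi_*)>0$. Then $t_*<\infty$, $n\to0$ and $\Upsilon\to\infty$.

(ii) Complete decay, $V(\phi_*)=0$. If this zero has order $p\geq2$, then $\Upsilon$ is bounded, $t_*=\infty$, and
\be\label{late}
t^3\rho_\phi\to0,\qquad \rho a^3\to{\rm const}>0,\qquad tH\to\frac23,\qquad q\to\frac12 .
\ee
\end{theorem}

{\it Proof.} The field converges by (\ref{Del}). Since $\rho_\phi$ is monotonic, $\dot\phi^2$ also converges. If $t_*=\infty$, the bound on $M$ forces $\rho_\phi\to0$. If $t_*<\infty$, then $n\to0$, so $\int Fdt=\infty$, whereas $\int F\dot\phi^2dt\leq\rho_{\phi0}$. In both cases $\dot\phi\to0$, and (i) follows.

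Near a zero of order $p\geq2$ we have $|V'|\leq K\sqrt{2V}$ for some $K>0$. The variable $\zeta=\dot\phi/\sqrt{2\rho_\phi}$ satisfies $1+w=2\zeta^2$ and
\be
\dot\zeta=-F\zeta(1-\zeta^2)-V'/\sqrt{2\rho_\phi},
\ee
where the last term is eventually bounded by $K$.

Suppose that $\Upsilon$ is unbounded. At some late time we then have $\Upsilon>3K$ and $\dot\Upsilon\geq0$, that is, $\zeta^2\leq1/2$. These inequalities persist. Indeed, $\Upsilon$ does not decrease while $\zeta^2\leq1/2$, and at $\zeta^2=1/2$ we have $d|\zeta|/dt\leq-F/\sqrt8+K<0$. From then on $\Upsilon$ increases to infinity, and
\be\label{zeta}
d\zeta^2/dt\leq-F\zeta^2+2K.
\ee
If $t_*<\infty$, this gives $\int F\zeta^2dt<\infty$. As $d\ln\rho_\phi/dt=-2F\zeta^2$, the density could not tend to zero. If $t_*=\infty$, (\ref{zeta}) gives $w\to-1$. Then $d\Upsilon^{-1}/dt=Fw/\Upsilon\leq w$ would make $\Upsilon^{-1}$ negative. Both cases are impossible, so $\Upsilon$ is bounded and $t_*=\infty$.

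The bound on $M$ and the growth of $a$ give $\int t^2\rho_\phi dt<\infty$. By monotonicity, $t^3\rho_\phi\to0$. Hence $da^{3/2}/dt\leq C+Ct^{-3/2}a^{3/2}$, and Gronwall's inequality gives $a^{3/2}=O(t)$, so that $\rho_\phi a^3\to0$. Also $\rho_\m a^3=a^{-1}(\rho_{\m0}+\Gamma_\m\int a\,dM)\to0$ by dominated convergence, while $\rho_\DM a^3$ has a positive limit. This proves the second and third limits in (\ref{late}). The last follows from Eq.~(\ref{q}), since $\Omega_\phi/H\to0$. $\square$

\subsection{The reheating temperature}

Following \cite{SHL}, we define $T_{\rm reh}$ as the maximum temperature, $\sup\rho_\m=(\pi^2/30)\,g_{\rm reh}T_{\rm reh}^4$. The scaling $T_{\rm reh}^4\propto\Gamma_\m H_0$ is known for a constant equation of state \cite{GKR,MS,GKMO}. The following bounds hold for the full system.

\begin{theorem}\label{T2}
Let $R_0=0$ and $f\equiv1-37Q_0/27>0$, and put $\chi=f^2/\sqrt{f^2+13\Gamma/(12H_0)}$. Then, with the Planck mass restored,
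\be\label{Treh}
T_{\rm reh}=c_T\left(\frac{30\,\Gamma_\m H_0m_{Pl}^2}{\pi^2g_{\rm reh}}\right)^{1/4},\qquad \frac34\,\chi^{1/4}\leq c_T\leq\left(\frac34\right)^{1/4}.
\ee
In the limit $Q_0,\Gamma/H_0\to0$, where $\chi\to1$, neither constant can be improved.
\end{theorem}

{\it Proof.} With $S=\rho_\phi/H$ we have $d\rho_\m/dN=\Gamma_\m S-4\rho_\m$ and $S\leq\sqrt{3\rho_\phi}\leq3H_0$. Thus $\rho_\m\leq\frac34\Gamma_\m H_0$, which is the upper bound.

Next, $dM/dN=Sa^3$ gives $M\leq H_0(a^3-1)$. For $a\leq4/3$ it follows that $\mathcal N\geq fn_0$, so the solution does reach $a=4/3$. In this range Eqs.~(\ref{low}) and (\ref{bud}) give $\rho_\phi\geq3H_0^2f^2a^{-6}$ and $R\leq\Gamma H_0(1-a^{-3})$. The function $S=\sqrt3\rho_\phi/\sqrt{\rho_\phi+R}$ increases with $\rho_\phi$ and decreases with $R$. Using $a^6-a^3<13/4$, we get $S\geq3H_0\chi a^{-3}$. Therefore $\rho_\m\geq3\chi\Gamma_\m H_0(a^{-3}-a^{-4})$, which equals $(3/4)^4\chi\Gamma_\m H_0$ at $a=4/3$.

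For optimality take $V=V_0$ constant. If $\dot\phi_0=0$, then $S\to3H_0$ on bounded intervals of $N$ in the stated limit, and the upper bound is approached. For any $\dot\phi_0$ we have $\dot\phi\propto n$, so $S\leq3H_0a^{-3}+\sqrt{3V_0}$. This gives $\rho_\m\leq(3/4)^4\Gamma_\m H_0+\Gamma_\m\sqrt{3V_0}/4$, which approaches the lower bound as $V_0/H_0^2\to0$. $\square$

\section{Massive scalar field model}\label{S4}

The boundary between the two final states can be located explicitly for $V=m^2\phi^2/2$. We do not replace the field by a pressureless fluid. In this Section we write
\be
\dot\phi=\sqrt{2\rho_\phi}\cos\frac\psi2,\qquad m\phi=\sqrt{2\rho_\phi}\sin\frac\psi2,\qquad y=\frac{\Upsilon}{2m},\qquad h=\frac{3H}{2m},\qquad x=h+y .
\ee
The field equations become
\be\label{psi}
\dot\psi=2m(1+x\sin\psi),\qquad \dot y=-2mxy\cos\psi,\qquad \frac{d}{dt}(y\sin\psi)=2my\cos\psi .
\ee
They imply the exact relation
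\be\label{D}
\dot D=\left(\frac1x-1\right)\dot h,\qquad D\equiv\ln x+1-x+y(1+\sin\psi).
\ee
Thus $D$ would be a first integral if $H$ were constant.

The inequality $\dot\rho\leq\Gamma\rho_\phi$ gives $dH\leq\frac12\Gamma\Omega_\phi dN$. By (\ref{Lam}) and (\ref{Del}), the total increase of $h$ is at most
\be
\delta=\frac{3\Gamma}{4m}\min(2\Lambda,\Delta),
\ee
and so its total decrease is at most $h_0+\delta$.

\begin{theorem}\label{T3}
The decay is complete if $x_0<1$ and $e^{D_0}+e\delta<1$. It is arrested if $D_0>eh_0+(e+1)\delta$.
\end{theorem}

{\it Proof.} For $x\leq1$,
\be\label{eD}
0\leq e^D\left(\frac1x-1\right)=(1-x)\,e^{1-h+y\sin\psi}\leq(1-x)e^{1+x}\leq e .
\ee
Under the first hypothesis we therefore have $e^D\leq e^{D_0}+e\delta<1$ as long as $x\leq1$. But $D\geq0$ at $x=1$, so this value is never reached. Then $\Upsilon$ is bounded, and the decay is complete by Theorem~\ref{T1}.

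Now assume the second hypothesis. While $D\geq0$, the factor $1/x-1$ lies between $-1$ and $e$, by (\ref{eD}). Hence $D\geq d\equiv D_0-e(h_0+\delta)-\delta>0$ at all times, which implies $y(1+\sin\psi)\geq d$.

Suppose that the decay were complete. By Theorem~\ref{T1}, $t_*=\infty$ and $y$ is bounded. Then $y\geq d/2$, and $\psi$ stays in a compact subinterval of $(-\pi/2,3\pi/2)$, up to a multiple of $2\pi$. Since $\dot\psi\geq2m$ on $[0,\pi]$, the angle eventually remains on one side of $[0,\pi]$. There $\cos\psi$ has a fixed sign and is bounded away from zero. The last of Eqs.~(\ref{psi}) then makes $y\sin\psi$ unbounded, a contradiction. $\square$

Consider a field released from rest with $R_0=0$. Then $D_0=\ln x_0+1-h_0$ and $\Lambda=H_0/\sqrt{\Upsilon_0\Gamma_\DM}$. As $H_0\to0$ at fixed $m$, $\Upsilon_0$ and decay widths, both $h_0$ and $\delta$ vanish. The two criteria then meet at
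\be
\Upsilon_0^{\rm crit}=\frac{2m}{e}.
\ee
A field that starts out underdamped, with $2m/e<\Upsilon_0<2m$, is therefore arrested in this limit.

\section{Dependence of the final state on the scalar field potential}\label{S5}

We now examine the main classes of potentials in turn.

\subsection{Exponential and other positive potentials}

If $V>0$ everywhere, Theorem~\ref{T1} shows that {\it every solution is arrested}, even when $V$ tends to zero at infinity. Let $V_->0$ be a lower bound for $V$ along the solution, for instance its minimum on $|\phi-\phi_0|\leq\sqrt6\,\Delta$. Integrating $\dot n\leq-\sqrt{3V_-}\,n-\gamma V_-$, we find
\be\label{tstar}
\rho_\phi\geq V_-,\qquad t_*\leq\frac{1}{\sqrt{3V_-}}\ln\left(1+\frac{\sqrt3\,n_0}{\gamma\sqrt{V_-}}\right).
\ee

This estimate also applies to the small-field example of \cite{SHL}. In the dimensionless units used there, $V=1-(\phi/10^3)^3$, $\phi_0=1$, $\dot\phi_0=-4$, $n_0=5$ and $\gamma\geq0.15$. Since $|\dot\phi|\leq\sqrt{18}$, we have $|\phi|<11.2$ and $V>0.9999$ for $t\leq2.4$. Eq.~(\ref{tstar}) gives $t_*<2.4$. These solutions thus end with essentially all their potential energy intact, and the vanishing of $\rho_\phi$ described in \cite{SHL} does not occur for them.

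\subsection{Power law minima of order $p<6$}

Let $\phi=0$ be a zero of order $p$. We say that $(\phi_0,\dot\phi_0)$ lies in its basin if the solution without decay and without matter tends to $\phi=\dot\phi=0$. By LaSalle's principle, this holds when the field is trapped in a well whose only critical point is $\phi=0$. To describe weak decay we write
\be
(\gamma,\Gamma_\m,\Gamma_\DM)=\lambda\,(\hat\gamma,\hat\Gamma_\m,\hat\Gamma_\DM),
\ee
with the hatted constants positive and fixed.

\begin{theorem}\label{T4}
Let $1<p<6$, let $(\phi_0,\dot\phi_0)$ lie in the basin of $\phi=0$, and let $n_0>0$. There is a $\lambda_0>0$, locally uniform in these data, such that the decay is complete whenever $\lambda<\lambda_0$ and $0\leq R_0\leq\lambda$. The final comoving particle number is at most $\lambda n_0$. For $p<2$ the decay is completed in a finite time. For $p\geq2$ the solution is global and satisfies (\ref{late}).
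\end{theorem}

The rest of this Subsection contains the proof.

\paragraph{Exact identities.} We put $\bar w=(p-2)/(p+2)\in(-1/3,1/2)$ and $\beta=1/2-1/p=\bar w/(1+\bar w)$. The oscillation frequency scales as $\rho_\phi^\beta$, so we now define
\be
y=\Upsilon\rho_\phi^{-\beta},\qquad x=F\rho_\phi^{-\beta},\qquad
\xi=\frac{2\phi\dot\phi}{(p+2)\rho_\phi},\qquad X=\Upsilon\xi,\qquad \eta=\frac{2(pV-\phi V')}{(p+2)\rho_\phi}.
\ee
In particular,
\be\label{ry}
\rho_\phi=(yn/\gamma)^{1+\bar w}.
\ee
Arrest is therefore impossible if $y$ stays bounded. Once the field is trapped near $\phi=0$ we have $|\phi|\leq C\rho_\phi^{1/p}$, and hence
\be\label{small}
|\xi|\leq C\rho_\phi^{-\beta},\qquad |X|\leq Cy,\qquad |\eta|\leq C\rho_\phi^{1/p}.
\ee
Eqs.~(\ref{id}) give
\be\label{vir}
\dot X=\Upsilon(w-\bar w+\eta),\qquad (1+\bar w)\frac{\dot y}{y}=-F(w-\bar w),\qquad \frac{\dot F}{F}=-\frac{\epsilon H}{1+Q}-\Upsilon w .
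\ee
The first is a virial identity. We use it to cancel the oscillating term $w-\bar w$ in two ways. First,
\be\label{J}
J\equiv(1+\bar w)\ln y+F\xi\qquad\text{satisfies}\qquad \dot J=F\eta+3H\xi\,(Fw-\epsilon H).
\ee
Second, the functions $A=\bar w\ln y+\ln x+X$ and $B=\ln(1+Q)+X$ satisfy
\be
\dot A=-H\left[\frac{\epsilon}{1+Q}-3\bar w\right]+\Upsilon\eta,\qquad
\dot B=HQ\left[\frac{\epsilon}{1+Q}-3\bar w\right]+\Upsilon\eta .
\ee
For $2\leq p<6$ the number $\kappa=2\bar w/(1-2\bar w)$ is finite and nonnegative. The combination $L=A+\kappa B$ obeys
\be\label{L}
\dot L=-\frac32(1-2\bar w)H\frac{(1-\kappa Q)^2}{1+Q}+H\,\frac{\kappa Q-1}{1+Q}\left(q-\frac12\right)+(1+\kappa)\Upsilon\eta .
\ee
For a pure power law in a dust dominated Universe, $L$ is thus a Lyapunov function. We shall use $J$ until almost all particles have decayed, and $L$ afterwards.

\paragraph{Conventions.} Let $\ell=\ln(1/\lambda)$, and let $\sigma\in(0,1)$ be small. The positive constants $C$ and $c$ do not depend on $\sigma$ or $\lambda$. We choose $\sigma$ first, and then take $\lambda$ small enough. A term bounded independently of $\lambda$ can thus be absorbed into $\sigma\ell$. We write $f_1\lesssim f_2$ for $f_1\leq\lambda^{-C\sigma}f_2$, and $f_1\approx f_2$ when this holds in both directions.

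Choose $t_1>0$ at which the solution without decay is trapped near $\phi=0$, with $\rho_\phi^{1/p}\leq\sigma/4$. By continuous dependence, for small $\lambda$ the true solution satisfies
\be
\rho_\phi^{1/p}\leq\sigma/3,\qquad x<\sigma,\qquad R=O(\lambda)\qquad\text{at }t=t_1 .
\ee
At that time $a$, $n$, $\rho_\phi$, $M$ and $y/\lambda$ lie between positive bounds independent of $\lambda$. These statements, and all the estimates below, are locally uniform in the data.

\paragraph{The error terms.} Let $Z(t)=\int_t^{t_*}|q-1/2|\,dN$. By Eq.~(\ref{q}), this is half the total variation of $\ln(\rho a^3)$. The same equation, together with $\rho a^3\geq\Gamma_\DM M$, gives
\[
d\ln(\rho a^3)\leq\frac{\Gamma}{\Gamma_\DM}\,d\ln M+3\Omega_\phi dN .
\]
The total variation is twice the total increase plus the net decrease, and $\rho a^3$ never falls below $\Gamma_\DM M(t)$ after time $t$. Hence
\be\label{Z}
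Z(t)\leq\frac{\Gamma}{\Gamma_\DM}\ln\frac{M_{\max}}{M(t)}+3\int_t^{t_*}\Omega_\phi dN+\frac12\ln\frac{\rho(t)a^3(t)}{\Gamma_\DM M(t)} .
\ee
Both $M_{\max}$ and $\Lambda$ are proportional to $1/\lambda$. With (\ref{Del}) we obtain $Z(t_1)\leq C\ell$.

As long as $y\leq1$, Eq.~(\ref{ry}) gives $\rho_\phi\leq\min\{\sigma^p,(n/\gamma)^{1+\bar w}\}$. Using $Fdt=-d\ln n$ and splitting the integral at $n=\gamma$, we find
\be\label{eta}
\int_{t_1}^t|\eta|F\,dt\leq C\sigma\ell .
\ee

\paragraph{The first $k\ell$ e-folds.} Set $k=1/|\bar w|$ if $p<2$, and $k=2/(1-2\bar w)$ if $p\geq2$. Consider the largest interval beginning at $t_1$ on which $x\leq\sigma$ and $N\leq k\ell$. There, Eqs.~(\ref{small}), (\ref{J}) and (\ref{eta}) give
\[
|J-J(t_1)|\leq C\sigma\,[\ell+k\ell+Z(t_1)]\leq C\sigma\ell .
\]
Since $|F\xi|\leq Cx$, we conclude that
\be\label{ad}
y\approx\lambda,\qquad \rho_\phi\approx n^{1+\bar w},\qquad \Upsilon\approx\lambda n^{\bar w}.
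\ee
The quantity $r=Rn^{-2\bar w}$ is $O(\lambda)$ at $t_1$, and it satisfies
\be
\dot r\leq\Gamma\rho_\phi n^{-2\bar w}-\left[3(1-2\bar w)H-2\bar w\Upsilon\right]r .
\ee
The source term is $\lesssim\lambda n^{1-\bar w}\lesssim\lambda n^{\bar w}$, because $\bar w<1/2$ and $n\leq n_0$. At $r=\lambda^{1/2}$ we would have $H\geq\lambda^{1/4}n^{\bar w}/\sqrt3$. The loss term would then be at least $c\lambda^{3/4}n^{\bar w}$, giving $\dot r<0$. Therefore $r<\lambda^{1/2}$ throughout, and
\be\label{xb}
x\leq\sqrt3\,\rho_\phi^{1/p}+\sqrt{3R}\,\rho_\phi^{-\beta}+y\leq\sqrt3\,\rho_\phi^{1/p}+\lambda^{1/4-C\sigma}<\frac{2\sigma}{3}.
\ee
The condition $x\leq\sigma$ is thus never saturated. The estimates (\ref{ad}) and (\ref{xb}) hold until the solution ends, or until the time $t_2$ at which $N=k\ell$. We also note that $Ra^3\leq C$ at all times, by (\ref{bud}), and hence $H\leq C$.

\paragraph{The case $p<2$.} Here $\bar w<0$, and (\ref{ad}) gives $dn^{|\bar w|}/dN\leq-\lambda^{1+C\sigma}$. If the solution reaches $N=2k\ell/3$, then $n^{|\bar w|}\leq(n_0a^{-3})^{|\bar w|}=C\lambda^2$ at that time, and $n$ vanishes less than one e-fold later. So the solution ends before $N=k\ell$. Its scale factor is bounded, which forces $t_*<\infty$. Then $\mathcal N\to0$, and $\rho_\phi\to0$ by (\ref{ry}). This proves the Theorem for $p<2$.

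\paragraph{The state at $t_2$ for $p\geq2$.} Now (\ref{ad}) keeps $\Upsilon$ bounded, so $t_2$ is reached. It also gives $\rho a^3\lesssim1$, that is, $H\lesssim a^{-3/2}$.

Suppose that $\mathcal N(t_2)>\lambda n_0$. Then $Q\gtrsim\lambda^{1+\bar w}a^{3(1-2\bar w)/2}$, and our choice of $k$ gives $Q\geq1/\lambda$ during the last e-fold before $t_2$. Since $d\ln\mathcal N/dN=-3Q$, the particle number would drop by a factor $e^{-3/\lambda}<\lambda$ in that e-fold, a contradiction. Hence
\be
\mathcal N(t_2)\leq\lambda n_0,\qquad M(t_2)\geq M_{\max}/2,\qquad \Gamma_\DM M(t_2)\geq c .
\ee
By (\ref{Lam}), $\int_{t_2}^{t_*}\Omega_\phi dN\leq2\Lambda\lambda^{3k/2}\leq C$. Eq.~(\ref{Z}) therefore improves to $Z(t_2)\leq C\sigma\ell$.

We claim that
\be\label{L2}
L(t_2)\leq-(b-C\sigma)\ell,
\ee
with $b=1/4$ for $p=2$ and $b=\bar w$ for $p>2$. For $p=2$ we have $L=\ln x+X$ and $\rho_\phi(t_2)\lesssim\lambda^6$, so the claim follows from (\ref{xb}).

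For $p>2$ we use $dn^{-\bar w}/dt\geq\bar w\Upsilon n^{-\bar w}\gtrsim\lambda$ and $da^{3/2}/dt\lesssim1$. At $t_2$ these give $n^{-\bar w}\gtrsim\lambda(t_2-t_1)\gtrsim\lambda a^{3/2}$, and so $\Upsilon\lesssim a^{-3/2}$. As $H\geq ca^{-3/2}$ at that time, $Q(t_2)\lesssim1$. The claim now follows from $y\approx\lambda$ and $x<1$.

\paragraph{The late evolution for $p\geq2$.} For $t\geq t_2$, as long as $y\leq1$, the inequalities $x\geq y$ and $|X|\leq C$ give $(1+\bar w)\ln y\leq L+C$. Dropping the negative term in Eq.~(\ref{L}), and using (\ref{eta}) and (\ref{L2}), we find
\be
(1+\bar w)\ln y\leq C+L(t_2)+(1+\kappa)\left[Z(t_2)+\int_{t_2}^t|\eta|F\,dt\right]\leq-(b-C\sigma)\ell .
\ee
For $C\sigma<b/2$ and small $\lambda$, this keeps $y$ below $1/2$. Hence $y$ is bounded on the whole solution, and the decay is complete. The remaining statements follow from Theorem~\ref{T1}. $\square$

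\subsection{Flat minima of order $p\geq6$}

The first term of Eq.~(\ref{L}) is available only for $\bar w<1/2$. We now show that the conclusion of Theorem~\ref{T4} itself fails beyond this range.

\begin{theorem}\label{T5}
Let $V\in C^2$ have a zero of order $p\geq6$ at $\phi=0$, and let the decay widths be arbitrary. A solution with $\phi_*=0$ oscillates only finitely many times, has $w\to1$, and retains a positive comoving particle number. The initial states of such solutions have Lebesgue measure zero in the five-dimensional state space. If all zeros of $V$ have order at least six, almost every solution is arrested.
\end{theorem}

{\it Proof.} By Theorem~\ref{T1} the solution is global, $3tH\to2$, and $|\phi|\leq\int_t^\infty\sqrt{2\rho_\phi}\,dt=o(t^{-1/2})$. Since $p\geq6$,
\be
g\equiv t^2V'/\phi=O(t^2|\phi|^{p-2})\to0 .
\ee
Where $\phi\neq0$, the variable $z=-t\dot\phi/\phi$ obeys
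\be
t\dot z=z(1+z-tF)+g .
\ee
At late times $tF\geq3/2$ and $g<1/16$, so $\dot z<0$ at $z=1/4$. If $z\leq1/4$ at such a time, then $t^{1/4}|\phi|$ is nondecreasing ever after. This contradicts $\phi=o(t^{-1/2})$. Just after a zero of $\phi$ we would have $z<0$. Therefore at late times $\phi$ has no zeros, and $z>1/4$.

It follows that $V/\dot\phi^2\leq Cg/z^2\to0$, so $w\to1$. Eqs.~(\ref{id}) give $\Upsilon\leq t^{-2+o(1)}$. Thus $Q\to0$, and $\mathcal N$ has a positive limit because $\int\Upsilon dt<\infty$. They also give $\rho_\phi=t^{-4+o(1)}$, so $|\phi|\leq t^{-1+o(1)}$ and $V'/n$ is integrable. Since $-V'$ has the sign of $\dot\phi$, the last of Eqs.~(\ref{id}) shows that $\dot\phi/n$ has a finite nonzero limit. By (\ref{late}),
\be\label{uv}
v\equiv\dot\phi/H^2\to v_\infty\neq0,\qquad u\equiv\phi/H\to-\tfrac23v_\infty .
\ee

We use $(H,Q,\Omega_\m,v,u)$ as coordinates on the state space. The equations are
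\begin{gather}
\frac{dH}{dN}=-\epsilon H,\qquad \frac{dQ}{dN}=Q\left[\epsilon-3(1+Q)w\right],\qquad \frac{d\Omega_\m}{dN}=(2\epsilon-4)\Omega_\m+\Gamma_\m\frac{\Omega_\phi}{H},\nonumber\\
\frac{dv}{dN}=(2\epsilon-3-3Q)v-\frac{V'(uH)}{H^3},\qquad \frac{du}{dN}=\epsilon u+v ,
\end{gather}
where $\Omega_\phi=H^2(v^2/2+V/H^4)/3$, and $\epsilon=1+q$ is given by Eq.~(\ref{q}). We have
\[
V/H^4=u^4|\phi|^{p-4}U,\qquad V'/H^3=u^3|\phi|^{p-4}(pU+\phi U'),\qquad \phi=uH .
\]
Both expressions are $C^2$ and of order $O(H^2)$. The vector field therefore extends as a $C^2$ field across $H=0$ wherever $v\neq0$.

By (\ref{uv}), the solution converges to one of the equilibria $H=Q=\Omega_\m=0$, $v=-3u/2\neq0$. The linearization there is triangular, with eigenvalues
\be
-\tfrac32,\quad-\tfrac32,\quad-1,\quad0,\quad+\tfrac32 .
\ee
We apply the center-stable manifold theorem (\cite{Shub}, Theorem III.7, for the time-one map). It states that an equilibrium with exactly one unstable direction has a neighborhood such that all forward orbits remaining in it lie on one $C^1$ hypersurface. Countably many such neighborhoods cover our equilibria. Each solution under consideration lies on one of the corresponding hypersurfaces after some integer number of e-folds. The flow is a local $C^1$ diffeomorphism, so the initial states belong to a countable union of hypersurfaces, which has measure zero. The last statement follows from Theorem~\ref{T1}, since the zeros of $V$ are isolated. $\square$

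\subsection{Higgs type potentials}

The potential $V\propto1-(\phi/\mu)^2+(\phi/\nu)^4$ has a minimum value proportional to $1-\nu^4/(4\mu^4)$. For $\nu^4<4\mu^4$ it is positive, and every solution is arrested. For $\nu^4=4\mu^4$ it has two zeros of order two, and Theorem~\ref{T4} gives complete decay from their basins for small widths. For $\nu^4>4\mu^4$, which includes the numerical example of \cite{SHL}, the vacuum energy is negative and our assumptions do not hold.

\section{Discussion and concluding remarks}\label{S6}

We have determined how the open-system reheating equations end for nonnegative potentials. Their distinctive feature is that the friction grows whenever the pressure of the field is negative. The particle number can then vanish before the energy does. Rapid oscillations prevent this by keeping the ratio of the friction to the frequency bounded.

For minima of order $1<p<6$ and weak decay, Theorem~\ref{T4} establishes the graceful exit inferred numerically in \cite{SHL}, on a set of states with nonempty interior. This range includes the quadratic and quartic minima. For $p\geq2$ the deceleration parameter tends to $1/2$. For $p<2$ only radiation and dark matter remain after a finite time. When no matter is present initially, Eq.~(\ref{bud}) also fixes the relic abundance,
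\be
(1-\lambda)\,\frac{\Gamma_\DM}{\Gamma_\phi}\,m_\phi n_0\leq\lim_{t\to t_*}\rho_\DM a^3\leq\frac{\Gamma_\DM}{\Gamma_\phi}\,m_\phi n_0 .
\ee

For $p\geq6$ the set of completely decaying states has measure zero. The exponent is the same one at which scaling solutions of a nondecaying field become stable on a dust background \cite{LS}. Here the loss of the oscillations has a stronger consequence, since almost every solution ends in a finite time. For potentials without zeros this happens to every solution.

The maximum temperature is insensitive to these distinctions. For weak decay the coefficient in Eq.~(\ref{Treh}) lies between $0.75$ and $0.931$ for all potentials. The particle budget also restricts the use of this formalism during inflation. By Eq.~(\ref{warm}), fifty remaining e-folds require $Q<5\times10^{-44}$. A flat warm inflation model based on the same number balance with constant $\gamma$ therefore cannot be strongly dissipative at horizon exit. This conclusion does not cover widths that depend on the field or on the temperature.

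Our results have several limitations. They concern the homogeneous phenomenological equations, and do not include parametric resonance or fragmentation of the field. An arrest marks the point where these equations cease to apply; the remaining energy is positive, but it may be small. The threshold $\lambda_0$ of Theorem~\ref{T4} is not explicit, although Theorem~\ref{T3} gives explicit conditions for the massive field. Finally, the measure in Theorem~\ref{T5} is that of the full state space. For data with exactly zero matter densities, it shows that any complete decay is destroyed by an arbitrarily small change of the initial state.

\end{document}
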